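\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\M{{\mathcal M}}
\def\B{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\bL{{\mathbb L}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\title[Sheaves, Vuleti\'c's weights and solid partitions]{The moduli space of sheaves, Vuleti\'c's weights and solid partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

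\begin{document}

\begin{abstract}
A. Buryak expressed the classes of the torus fixed components in the moduli space of framed sheaves on $\P^2$ through Vuleti\'c's weights $F_\pi(q,t)$ at $t=0$. We extend his theorem to all $t$, in every rank. We also show that the formula for the classes has no polynomial analogue on $\P^d$ for any $d\ge3$. On $\P^3$ the irreducible components of the fixed point sets have all stable birational types defined over $\overline\Q$, and the classes of the connected components are not always polynomials in $\bL$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nonincreasing function $\pi\colon\Z_{\ge0}^d\to\Z_{\ge0}$ with finite sum $|\pi|$. It is called a plane partition if $d=2$ and a solid partition if $d=3$. M.~Vuleti\'c \cite{Vul} deformed MacMahon's generating function of plane partitions to the identity
\begin{gather}\label{vuletic}
\sum_{\pi}F_\pi(q,t)s^{|\pi|}=\prod_{n\ge1}\prod_{k\ge0}\left(\frac{1-ts^nq^k}{1-s^nq^k}\right)^n.
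\end{gather}

The torus $T=(\C^*)^2$ acts on the moduli space $\M_{r,n}$ of framed torsion free sheaves on $\P^2$ of rank $r$ with $c_2=n$. A.~Buryak \cite{Bur} showed that the fixed point set is a disjoint union of smooth irreducible varieties $\M^T_{r,n}(\pi)$, indexed by the plane partitions with $|\pi|=n$ and $\pi_{0,0}\le r$. His main result is the formula
\begin{gather}\label{buryak}
\left[\M^T_{r,n}(\pi)\right]=F_\pi(\bL,0)\prod_{i=r-\pi_{0,0}+1}^{r}(1-\bL^i)
\end{gather}
in the Grothendieck ring of complex varieties, where $\bL=[\A^1]$. For fixed points of one-dimensional subtori, see \cite{BF}.

In this note we study the two restrictions in \eqref{buryak}, namely $t=0$ and $d=2$. We remove the first one: the parameter $t$ comes from the normal bundle of $\M^T_{r,n}(\pi)$. Then we show that the second one cannot be removed.

\subsection{Definition of $F_\pi(q,t)$}

For $n,m\ge0$ put
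$$
f(n,m)=\prod_{i=0}^{n-1}\frac{1-q^it^{m+1}}{1-q^{i+1}t^m}.
$$
The weight of a plane partition in \eqref{vuletic} is
$$
F_\pi(q,t)=\prod_{i,j,m\ge0}\frac{f(\pi_{i,j}-\pi_{i+m+1,j+m},m)\,f(\pi_{i,j}-\pi_{i+m,j+m+1},m)}{f(\pi_{i,j}-\pi_{i+m,j+m},m)\,f(\pi_{i,j}-\pi_{i+m+1,j+m+1},m)}.
$$
Only finitely many of these fractions differ from $1$.

\subsection{Moduli space of sheaves on $\P^2$}

Let $H=\{t_1t_2=1\}\subset T$. Put $X=\M^T_{r,n}(\pi)$, let $Y$ be the connected component of $\M_{r,n}^H$ containing $X$, and let $N$ be the normal bundle of $X$ in $Y$. The group $GL_r$ acts on $X$ and $Y$ by changing the framing. We define
$$
Z_{r,\pi}(q,t)=q^{-\frac12\dim Y}\sum_{p\ge0}(-q)^p\,\chi\left(X,\frac{\Omega^p_Y|_X}{\Lambda_{-1}N^*}\right),
$$
where the equivariant Euler characteristic is evaluated at
$$
(t_1,t_2,\mathrm{diag}(1,q,\ldots,q^{r-1}))\in T\times GL_r,\qquad t=t_1t_2.
$$
Thus $Z_{r,\pi}$ is the normalized contribution of $X$ to the localization formula for the $\chi_{-q}$-genus of $Y$.

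\begin{theorem}\label{th:weights}
For any plane partition $\pi$ with $|\pi|=n$ and $\pi_{0,0}\le r$ we have
$$
Z_{r,\pi}(q,t)=F_\pi(q,t)\prod_{m\ge0}\frac{f(r-\pi_{m,m},m)}{f(r,m)}.
$$
Moreover, $Z_{r,\pi}(\bL,0)=\left[\M^T_{r,n}(\pi)\right]$.
\end{theorem}

At $t=0$ this is \eqref{buryak}. Letting the rank grow, we obtain the full coefficients of \eqref{vuletic}.

\begin{corollary}
$F_\pi(q,t)=\lim_{r\to\infty}Z_{r,\pi}(q,t)$ in $\Z[[q,t]]$.
\end{corollary}

The higher coefficients of $Z_{r,\pi}(\bL,t)$ are in general not classes of varieties. For example, if $r=2$ and $\pi$ is a $2\times2$ square of ones, then the coefficient of $t$ is $-(\bL+1)(\bL-1)^2$.

Our choice of the element of $GL_r$ leaves a single term in the localization formula. This mechanism goes back to Aky\i ld\i z and Carrell \cite{AC}. Its algebraic counterpart produces plane partitions in \cite{FJMM} and Macdonald's tableau coefficients in \cite{FHSSY}. Weights of the same kind occur in the quasimap counts of \cite{DS}.

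\subsection{Moduli space of sheaves on $\P^3$}

Let $R=\C[x_1,\ldots,x_d]$. For $d\ge3$ the moduli space of framed torsion free sheaves on $\P^d$ with Chern character $(r,0,\ldots,0,-n)$ is the scheme of quotients of $R^r$ of length $n$, see \cite{CR}. Its fixed points under $(\C^*)^d$ are the $\Z^d$-graded quotients. So the fixed point scheme is the disjoint union of the projective schemes
$$
Q_r(\pi)=\left\{(K_a\subset\C^r)_{a\in\Z^d_{\ge0}}\ \middle|\ \mathrm{codim}\,K_a=\pi_a,\ \ K_a\subset K_b\text{ for }a\le b\right\}
$$
with $|\pi|=n$ and $\pi_0\le r$. They are defined over $\Z$. Each of them is connected, because a Borel subgroup of $GL_r$ has exactly one fixed point in it. For $d=2$ the same definition gives $\M^T_{r,n}(\pi)$, see \cite{Bur}.

\begin{theorem}\label{th:components}
For any irreducible variety $S$ over $\overline\Q$ there are a number $r$ and a solid partition $\pi$ such that $Q_r(\pi)$ has an irreducible component stably birational to $S_\C$.
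\end{theorem}

All irreducible components of $Q_r(\pi)$ are defined over $\overline\Q$, so no other stable birational types occur. The theorem does not yet say anything about the class of $Q_r(\pi)$, since different strata might cancel. The next statement excludes this.

\begin{theorem}\label{th:classes}
Let $\Gamma$ be a knot group and $n\ge1$. Then $|\Hom(\Gamma,GL_n(\F_q))|$, as a function of $q$, is a finite $\Q(q)$-linear combination of the functions $|Q_r(\pi)(\F_q)|$ with solid partitions $\pi$. Moreover, for some $r$ and some solid partition $\pi$ the Hodge--Deligne polynomial $E(Q_r(\pi);u,v)$ is not a polynomial in $uv$.
\end{theorem}

Extending a partition by zero to a higher dimension does not change $Q_r(\pi)$. Together with \eqref{buryak} this gives the following.

\begin{corollary}
Let $d\ge2$. The classes $[Q_r(\pi)]$ belong to $\Z[\bL]$ for all $r$ and $\pi$ if and only if $d=2$.
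\end{corollary}

For large $d$ such behavior is expected from Murphy's law \cite{Vak}, see \cite{BV,Pay} for closely related schemes. The difficulty for $d=3$ is that an arbitrary incidence poset does not embed in $\Z^3$. We do not prove that all singularity types occur for $d=3$, and we do not know the smallest $r$ in Theorem \ref{th:classes}. The idea of studying a linear span of counting functions is taken from \cite{BeBr}.

\subsection{Organization of the paper}

Section \ref{sec:plane} deals with $\P^2$ and Theorem \ref{th:weights}. In Section \ref{sec:space} we construct families of graded modules from configurations of points and lines and prove Theorem \ref{th:components}. Theorem \ref{th:classes} is proved in Section \ref{sec:classes}. The three proofs are independent.

\section{Moduli space of sheaves on $\P^2$}\label{sec:plane}

\subsection{Fixed points and tangent weights}

We use the following facts from \cite[Section 2]{NY}. Let $e_0,\ldots,e_{r-1}$ be the coordinates on the diagonal torus of $GL_r$. The fixed points of $T\times(\C^*)^r$ in $\M_{r,n}$ correspond to the tuples $D=(D_0,\ldots,D_{r-1})$ of Young diagrams of total size $n$. Put
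$$
W=\sum_ke_k,\qquad V=\sum_ke_k\sum_{(i,j)\in D_k}t_1^{-i}t_2^{-j}.
$$
The character of the tangent space at $D$ is
\begin{align}
&W^*V+t_1t_2V^*W-(1-t_1)(1-t_2)V^*V\label{tangent1}\\
&\quad=\sum_{k,k'}\frac{e_{k'}}{e_k}\Bigg(\sum_{s\in D_k}t_1^{-l_{k'}(s)}t_2^{a_k(s)+1}+\sum_{s\in D_{k'}}t_1^{l_k(s)+1}t_2^{-a_{k'}(s)}\Bigg).\label{tangent2}
\end{align}
Here $*$ inverts all variables, and for $s=(i,j)$
$$
l_k(s)=|\{i'\mid(i',j)\in D_k\}|-i-1,\quad a_k(s)=|\{j'\mid(i,j')\in D_k\}|-j-1.
$$
The point $D$ lies in $X=\M^T_{r,n}(\pi)$ if and only if each box $(i,j)$ belongs to exactly $\pi_{i,j}$ diagrams. In particular, $X$ contains exactly one nested tuple $D_0\supset D_1\supset\ldots\supset D_{r-1}$.

\subsection{Proof of Theorem \ref{th:weights}}

Set $e_k=q^k$. No weight in \eqref{tangent2} becomes trivial. Hence localization on $X$ gives
\begin{gather}\label{localization}
Z_{r,\pi}=q^{-\frac12\dim Y}\sum_{D\in X}\ \prod_{w\in T^*_DY}\frac{1-qw}{1-w}.
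\end{gather}
The weights of $T_D^*Y$ are the weights of $T^*_D\M_{r,n}$ of the form $q^it^m$.

Suppose $D_{k+1}\not\subset D_k$. Take the leftmost column meeting $D_{k+1}\setminus D_k$, and let $s$ be the top box of $D_{k+1}$ in it. Then $a_{k+1}(s)=0$ and $l_k(s)=-1$. By \eqref{tangent2}, $q^{-1}$ is a weight of $T_D^*Y$, and the term of $D$ in \eqref{localization} vanishes. So only the nested tuple contributes.

Put $[x]=(1-q^x)/(1-q)$ for $x\in\Z$, and $\delta=(1,1)$. For the nested tuple we have $W=[r]$ and $V=\sum[\pi_{i,j}]t_1^{-i}t_2^{-j}$. Write $T_D^*Y=\sum_{m\in\Z}\omega_m(q)t^m$. By \eqref{tangent1}, for $m\ge0$
$$
\omega_m=[r][\pi_{m\delta}]^*-\sum_{a\in\Z^2_{\ge0}}\ \sum_{\epsilon\in\{0,1\}^2}(-1)^{|\epsilon|}[\pi_a][\pi_{a+m\delta+\epsilon}]^*.
$$
Apply the identity $q^{-1}(1-q)[x][y]^*=[x-y]-[x]-[-y]$ to every summand. The terms $[\pi_a]$ disappear in the sum over $\epsilon$. The terms $[-\pi_{a+m\delta+\epsilon}]$ telescope to $[-\pi_{m\delta}]$, which cancels against the first summand. We get
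\begin{gather}\label{omega}
\frac{1-q}{q}\,\omega_m=[r-\pi_{m\delta}]-[r]-\sum_{a,\epsilon}(-1)^{|\epsilon|}[\pi_a-\pi_{a+m\delta+\epsilon}].
\end{gather}
In particular, $\omega_m\in q\Z[q]$ for $m\ge0$.

Write $\Exp(\sum c_ww)=\prod(1-w)^{-c_w}$, where $w$ runs over monomials different from $1$. By \eqref{tangent1}, the weights of $T^*_DY$ form pairs $w,(tw)^{-1}$, where $w$ has nonnegative degree in $t$. Such a pair contributes
$$
\frac{1-qw}{1-w}\cdot\frac{1-q/(tw)}{1-1/(tw)}=q\Exp\left((q-t)\frac{1-q}{q}w\right).
$$
There are $\frac12\dim Y$ pairs, and therefore
$$
Z_{r,\pi}=\Exp\Bigg((q-t)\sum_{m\ge0}t^m\,\frac{1-q}{q}\,\omega_m\Bigg).
$$
Since $f(x,m)=\Exp((q-t)t^m[x])$, the first assertion follows from \eqref{omega}.

Now let $t\to0$ in \eqref{localization}. A weight of positive degree in $t$ contributes $1$, and each of the $\frac12\dim Y$ weights of negative degree contributes $q$. Hence $Z_{r,\pi}(q,0)=\sum_p(-q)^p\chi(X,\Omega^p_X)$. The connected group $GL_r$ acts trivially on $H^*(X,\Omega_X^p)$. The smooth projective variety $X$ has a torus action with finitely many fixed points, so it is paved by affine spaces \cite{BB}, and $(-1)^p\chi(X,\Omega_X^p)$ is the number of cells of dimension $p$. This proves the second assertion.

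\section{Moduli space of sheaves on $\P^3$}\label{sec:space}

From now on $d=3$. All $R$-modules are $\Z^3$-graded, and all morphisms and extensions have degree zero. We write $R(-a)$ for the free module generated in degree $a$, and $\one=(1,1,1)$.

The automorphism group of a finitely generated module is the group of units of a finite-dimensional algebra. Such a group is connected and rational, and its torsors are Zariski locally trivial. Hence passing to a torsor preserves the set of irreducible components and their stable birational types.

\subsection{Graded modules}

Let $h\colon\Z^3\to\Z_{\ge0}$ have finite support. Denote by $\Rep_h$ the scheme of $R$-module structures on $\bigoplus_a\C^{h_a}$.

\begin{lemma}\label{lem:rep}
Every irreducible component of $\Rep_h$ is stably birational to an irreducible component of some $Q_r(\pi)$.
\end{lemma}
\begin{proof}
After a translation, $h$ is supported in a cube $[0,n-1]^3$. Let $P=\bigoplus_aR(-a)^{h_a}$, and let $\Quot(P,h)$ be the scheme of graded quotients of $P$ with Hilbert function $h$. The pairs consisting of $N\in\Rep_h$ and a surjection $P\to N$ form an open subset of a trivial vector bundle over $\Rep_h$, meeting every fiber. They also form a $\prod GL_{h_a}$-torsor over $\Quot(P,h)$. So we may replace $\Rep_h$ by $\Quot(P,h)$.

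Embed $P$ as $\bigoplus_{i=1}^rx^{a_i}R\subset R^r$, so that each $P_a$ is a coordinate subspace of $\C^r$. Put $\pi_a=r-\dim P_a+h_a$ for $a\in[0,n]^3$, and $\pi_a=0$ otherwise. Let $\partial\subset[0,n]^3$ consist of the points having a coordinate equal to $n$. Let $Q^\partial$ be the scheme of increasing families $(K_a)_{a\in\partial}$ with $\dim K_a=\dim P_a$, and let $\rho\colon Q_r(\pi)\to Q^\partial$ be the restriction map.

Denote by $a^{(k)}$ the point obtained from $a$ by keeping the $k$-th coordinate and replacing the other two by $n$. Then $P_a=\bigcap_kP_{a^{(k)}}$. So a family in the fiber of $\rho$ over $P|_\partial$ is contained in $P$, and this fiber is $\Quot(P,h)$.

The tangent space to $Q^\partial$ at $P|_\partial$ consists of the compatible families of maps $P_a\to\C^r/P_a$. A matrix entry of such a family is a function on
$$
\Sigma_{i,j}=\{a\in\partial\mid a\ge a_i,\ a\not\ge a_j\}
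$$
that takes equal values at comparable points. If $a\in\Sigma_{i,j}$, then for some $k$ its $k$-th coordinate is less than that of $a_j$, and $a\le a^{(k)}\ge a_i^{(k)}$ is a path in $\Sigma_{i,j}$. Two points $a_i^{(k)},a_i^{(k')}\in\Sigma_{i,j}$ are joined through their minimum, which lies in $\Sigma_{i,j}$ because its remaining coordinate is $n$. Hence all these functions are constant, and every tangent vector comes from the Lie algebra of $GL_r$.

So the orbit of $P|_\partial$ is open. Its stabilizer is $\Aut(P)$, and $GL_r\times\Quot(P,h)$ is an $\Aut(P)$-torsor over an open subset of $Q_r(\pi)$.
\end{proof}

For an order convex set $D\subset\Z^3$, let $\C_D$ be the module equal to $\C$ in the degrees from $D$ and to zero elsewhere, with identity maps inside $D$. We write $\C[u,v]$ if $D$ is the box $\{u\le a\le v\}$. Let $M^+$ be the translate of a module $M$ by $\one$. For finite-dimensional modules Serre duality reads
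\begin{gather}\label{serre}
\Ext^i(M,M')\cong\Ext^{3-i}(M',M^+)^*.
\end{gather}

\begin{lemma}\label{lem:ext}
Let $M$ be a finite-dimensional module.
\begin{enumerate}
\item If $M$ is supported in degrees $\ge u$, then $\Hom(M,\C[u,v])=M_v^*$, and $\Ext^i(M,\C[u,v])=0$ for $i\ne0$.
\item If $M$ is supported in degrees $\ge u+\one$, then $\Ext^i(\C[u,v],M)=0$ for $i\ne3$.
\item If $D$ is finite and has a greatest element, then $\Ext^i(\C_D,\C_D)=0$ for $i\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the minimal free resolution of $M$ is generated in degrees $\ge u$. In these degrees $\C[u,v]$ agrees with the injective module $\C_{\{a\le v\}}$. The same argument proves (3). Part (2) follows from (1) and \eqref{serre}.
\end{proof}

\subsection{Points and lines}

Consider a finite bipartite graph, whose vertices we call points $p$ and lines $l$. We write $p\sim l$ for adjacent vertices. Its incidence scheme $I$ consists of the collections of vectors $\xi_p\in\C^3$ and covectors $\eta_l\in(\C^3)^*$ such that
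\begin{gather}\label{incidence}
\eta_l(\xi_p)=0\quad\text{for all }p\sim l.
\end{gather}
We need the following form of von Staudt's classical construction.

\begin{lemma}\label{lem:staudt}
Let $S$ be an irreducible variety over $\overline\Q$. There is a graph without isolated vertices such that $I$ has an irreducible component stably birational to $S_\C$, at a general point of which the equations \eqref{incidence} have independent differentials.
\end{lemma}
\begin{proof}
The variety $S$ is birational to a component of a hypersurface $\Phi=0$, where $\Phi\in\Z[u_1,\ldots,u_n]$ is squarefree. Write $\Phi=\Phi_+-\Phi_-$, where $\Phi_\pm$ have nonnegative coefficients.

Start with four points of $\P^2$ in general position. They define affine coordinates in which they are $(0,0)$, $(1,1)$ and the infinite points of the axes. Add $n$ arbitrary finite points $(u_i,v_i)$. Each further element will be a new vertex, obtained as the join of two earlier points or the meet of two earlier lines.

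First draw the diagonal and the line at infinity. Horizontal and vertical lines allow us to pass from $(a,b)$ to the pair $(a,a),(b,b)$ and back. Given $a,b,c$, join $(0,0)$ to $(1,a)$, draw the parallel line through $(0,b)$, and intersect it with the vertical line through $(c,c)$. This gives $(c,ac+b)$. By repeating these steps we construct the point $(\Phi_+,\Phi_-)$, using each initial point at least once.

At every step the two given elements are distinct for all values of $u_i,v_i$. So each new vector or covector satisfies two independent linear equations. The configurations with all vectors and covectors nonzero therefore form a transversally cut out tower of $\C^*$-torsors over $PGL_3\times\A^{2n}$. Finally, add an edge between $(\Phi_+,\Phi_-)$ and the diagonal. On the tower its equation is locally a unit times $\Phi$, and $d\Phi\ne0$ at a general point of each component of $\Phi=0$.
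\end{proof}

\subsection{Proof of Theorem \ref{th:components}}

Take the graph from Lemma \ref{lem:staudt}. Label its points, and separately its lines, by distinct integers from an interval $[1,k]$. Put $m=2k+2$ and
$$
c_l=(2l,m-2l),\qquad D_p=\bigcup_{l\sim p}[c_l,(m+1,m+1)]\subset\Z^2.
$$
Then
\begin{gather}\label{pattern}
p\sim l\iff c_l\in D_p\iff c_l+(1,1)\in D_p.
\end{gather}
Let $J_p=[k+2-p,m+p]\subset\Z$. We define the modules
\begin{gather*}
A_p=\C_{D_p\times J_p},\qquad U=\C[\one,m\one],\qquad B_l=\C[0,(c_l,k+1)],\\
E_p=\C[-\one,(m+1,m+1,m+p)],\qquad E'_l=\C[0,2m\one].
\end{gather*}
Let $A,B,E,E'$ be the corresponding direct sums, and let $M=U^3\oplus E\oplus E'$. Note that $A$ embeds in $E$, and that $E'$ maps onto $B$.

The groups $\Ext^1$ and $\Ext^2$ between any two of these modules vanish. Indeed, $A$ is supported in degrees $\ge(2,2,2)$, so Lemma \ref{lem:ext} covers all pairs except $A_p,A_{p'}$ with $p\ne p'$. In that case one of the intervals $J_p,J_{p'}$ lies in the interior of the other. The corresponding $\C[x_3]$-modules have no morphisms and no extensions in either direction, and the K\"unneth formula applies. Lemma \ref{lem:ext} also gives
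$$
\Hom(M,A)=\Hom(B,M)=\Hom(A,E')=\Hom(E,B)=0.
$$
The spaces $\Hom(A_p,U)$ and $\Hom(U,B_l)$ are lines, spanned by the maps equal to the identity on the common support. By \eqref{pattern}, their composition spans $\Hom(A_p,B_l)$, which is nonzero exactly when $p\sim l$. Therefore the complexes
\begin{gather}\label{monad}
A\xrightarrow{\ \alpha\ }M\xrightarrow{\ \gamma\ }B
\end{gather}
form the scheme $I\times\Hom(A,E)\times\Hom(E',B)$.

Consider its open subset where $\alpha$ is injective, $\gamma$ is surjective, and the map $(\alpha,\gamma)\mapsto\gamma\alpha$ has surjective differential. This subset is smooth. By Lemma \ref{lem:staudt}, it has a connected component $Y$ stably birational to $S_\C$. The connected group $G=\Aut(A)\times\Aut(M)\times\Aut(B)$ acts on $Y$. For $y\in Y$, let $C_y$ be the complex \eqref{monad}, and let $N_y$ be its middle cohomology. The Hilbert function $h$ of $N_y$ does not depend on $y$.

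In the spectral sequence
$$
E_1^{j,i}=\bigoplus_s\Ext^i(C_y^s,C_{y'}^{s+j})\ \Longrightarrow\ \Ext^{i+j}(N_y,N_{y'})
$$
only the terms with $|j|\le2$ and $i\in\{0,3\}$ can be nonzero, and $E_1^{-1,0}=0$. Hence morphisms $N_y\to N_{y'}$ are the same as chain maps $C_y\to C_{y'}$.

Let $y'=y$. In total degree $1$ we have only $E^{1,0}$ and $E^{-2,3}$. By \eqref{serre}, the differential $E_1^{-2,3}\to E_1^{-1,3}$ is dual, up to signs, to the map
\begin{gather*}
\Hom(A,M^+)\oplus\Hom(M,B^+)\to\Hom(A,B^+),\\
(\dot\alpha,\dot\gamma)\mapsto\gamma^+\dot\alpha+\dot\gamma\alpha.
\end{gather*}
The spaces $\Hom(A_p,U^+)$ and $\Hom(U,B_l^+)$ are again lines. By \eqref{pattern}, $\Hom(A_p,B_l^+)$ is a line if $p\sim l$ and is zero otherwise. So on the summands coming from $U^3$ this map is the differential of the equations \eqref{incidence}, and it is surjective. We conclude that $E_2^{-2,3}=0$ and $\Ext^1(N_y,N_y)=E_2^{1,0}$. Since $T_yY=\ker(E_1^{1,0}\to E_1^{2,0})$, the Kodaira--Spencer map $T_yY\to\Ext^1(N_y,N_y)$ is surjective.

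Let $\widetilde Y\to Y$ be the $\prod GL_{h_a}$-torsor of homogeneous bases of $N_y$. The tangent space to $\Rep_h$ at a module $N$, modulo the tangent space to its orbit, is $\Ext^1(N,N)$. So the natural map $\widetilde Y\to\Rep_h$ is surjective on tangent spaces. As $\widetilde Y$ is smooth, this map is smooth and has open image. By the description of the morphisms $N_y\to N_{y'}$, the group $G$ acts simply transitively on its fibers. Thus $\widetilde Y$ is a $G$-torsor over an irreducible open subset of $\Rep_h$, and the closure of this subset is a component stably birational to $S_\C$. It remains to apply Lemma \ref{lem:rep}.

\section{Proof of Theorem \ref{th:classes}}\label{sec:classes}

In this section $R=\F_q[x_1,x_2,x_3]$, and $q$ runs over all prime powers. Let $\cR$ be the span of the functions $|Q_r(\pi)(\F_q)|$ over the ring $\Z[q^{\pm1},(q^i-1)^{-1}\mid i\ge1]$.

\subsection{Complexes with given Betti numbers}

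We work in the bounded derived category of finitely generated graded $R$-modules. The Betti table of an object $C$ consists of the numbers $\beta_{i,a}(C)=\dim\Tor_i(C,\F_q)_a$. Only finitely many isomorphism classes have a given table. For a finite set $\B$ of isomorphism classes, put
$$
\#\B=\sum_{C\in\B}\frac{1}{|\Aut(C)|}\prod_{i\ge1}|\Ext^{-i}(C,C)|^{(-1)^{i+1}}.
$$
This is the homotopy cardinality of the space of these objects, and homotopy cardinality is multiplicative in fibrations (see e.g. \cite{Toen}). The space of maps $C\to C'$ has homotopy groups $\pi_i=\Ext^{-i}(C,C')$, $i\ge0$.

Let $\B(\beta,k)$ consist of the objects with Betti table $\beta$ whose cohomology is finite-dimensional and lies in cohomological degrees $-k,\ldots,0$.

\begin{lemma}\label{lem:base}
If $\beta_{0,a}=0$ for all $a\ne0$, then $\#\B(\beta,0)\in\cR$.
\end{lemma}
\begin{proof}
Suppose the set is nonempty. Let $\pi$ be the common Hilbert function of its modules, and let $r=\pi_0$. Then $|GL_r(\F_q)|\cdot\#\B(\beta,0)$ is the number of points $K\in Q_r(\pi)(\F_q)$ such that $R^r/K$ has Betti table $\beta$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\Z^3$, and put
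$$
g_a=\dim\Big(K_a\Big/\sum_iK_{a-\varepsilon_i}\Big),\qquad s_a=\dim\Big(\bigcap_iK_{a+\varepsilon_i}\Big/K_a\Big).
$$
These are the Betti numbers $\beta_{1,a}$ and $\beta_{3,a+\one}$ of $R^r/K$. Together with $\pi$ they determine its table.

Let $(i_a)$ and $(j_a)$ be finitely supported families of nonnegative integers. Define $\tilde\pi$ on each block $2a+\{0,1\}^3$ to be $\pi_a+i_a$ at the bottom corner, $\pi_a-j_a$ at the top corner, and $\pi_a$ at the six other points. These six points form a connected poset, so the subspaces attached to them coincide. The subspaces at the corners can be chosen independently. Therefore
$$
|Q_r(\tilde\pi)(\F_q)|=\sum_{K\in Q_r(\pi)(\F_q)}\ \prod_a\binom{g_a}{i_a}_q\binom{s_a}{j_a}_q,
$$
where both sides vanish if $\tilde\pi$ is not a solid partition. This system is unitriangular over $\Z[q]$. Solving it, we see that the number of points with given $(g_a)$ and $(s_a)$ lies in $\cR$.
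\end{proof}

\begin{proposition}\label{prop:betti}
$\#\B(\beta,k)\in\cR$ for all $\beta$ and $k$.
\end{proposition}
\begin{proof}
We use induction on $k$. For fixed $k$ we remove generators one at a time, as follows.
\begin{enumerate}
\item Let $k=0$. After a translation we may assume that each generator has degree $0$ or a degree $\ge\one$. For such tables we use induction on $\sum_{a\ne0}\beta_{0,a}$, starting from Lemma \ref{lem:base}. Choose $a\ge\one$ with $\beta_{0,a}>0$ and put $G=R/(x^a)$.
\item Let $k\ge1$. We use induction on $\sum_a\beta_{0,a}$. If this sum is zero, then $H^0=0$, and a shift decreases $k$. Otherwise choose $a$ with $\beta_{0,a}>0$ and put $G=R(-a)[1]$.
\end{enumerate}
Put $b=\beta_{0,a}$. Let $\beta^-$ be obtained from $\beta$ by decreasing $\beta_{0,a}$ and $\beta_{1,a}$ by one. If it has a negative entry, then $\B(\beta^-,k)$ is empty. Let $\B'$ consist of the objects $C'$ with Betti table $\beta^-+\beta(G)$ and cohomology in degrees $-k,\ldots,0$, such that $C'[x_i^{-1}]\cong G[x_i^{-1}]$ for $i=1,2,3$.

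\emph{Step 1: $\#\B'\in\cR$.} For our two choices of $G$, the last condition is equivalent to the equality of the bigraded Betti tables of $C'[x_i^{-1}]$ and $G[x_i^{-1}]$. Choose $n$ larger than all coordinates occurring in the table of $C'$. Then $C'$ is constant beyond $n$ in each direction. So truncation to the degrees $\le n\one$ is fully faithful on such objects and preserves the range of cohomological degrees.

The truncation has finite-dimensional cohomology. By the Koszul complex, its Betti numbers in degrees $\le n\one$ are those of $C'$. In the degrees with $i$-th coordinate $n+1$ and other coordinates $\le n$, they are those of $C'[x_i^{-1}]$, with the homological index increased by one. Hence truncation identifies $\B'$ with a finite disjoint union of sets $\B(\beta'',k)$, and the list of tables $\beta''$ can be chosen independently of $q$. Truncation creates no new generators of $H^0$, so the induction hypothesis applies to all $\beta''$.

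\emph{Step 2: for $C'\in\B'$ the space of maps $C'\to G$ is discrete and equal to $\F_q$, and every nonzero map is an isomorphism on $\A^3\setminus0$.} First we check that $C'\cong G$ on $\A^3\setminus0$. In case (2), $C'[-1]$ is an equivariant line bundle there. It extends to a free module of rank one, whose generator must have degree $a$.

In case (1), the generator of $C'[x_3^{-1}]$ comes from an element $\sigma\in C'_0$, because all other generators of $C'$ have degrees $\ge\one$. Since $a\ge\one$, the module $G[x_i^{-1},x_3^{-1}]$ is nonzero for $i=1,2$. So $\sigma$ is nonzero in the line $C'[x_i^{-1}]_0$ and generates $C'[x_i^{-1}]$ as well. Thus $\sigma$ gives the required isomorphism.

In both cases the local cohomology of $G$ at the origin lies in degrees $\ge2$. Hence restriction to $\A^3\setminus0$ does not change $\Ext^i(C',G)$ or $\Ext^i(G,G)$ for $i\le0$. The claim follows, since $\Hom(G,G)=\F_q$ and $\Ext^{<0}(G,G)=0$.

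\emph{Step 3.} We count in two ways the triangles $C\to C'\to G$ in which $C'\in\B'$ and the second map is nonzero. By Step 2, their number is $(q-1)\#\B'$. The cohomology of $C$ is finite-dimensional and lies in degrees $-k,\ldots,0$; in case (1) we use here that a nonzero map to $G$ is surjective.

Such a triangle is determined by $C$ and a map $\phi\colon G[-1]\to C$. The only connecting homomorphism of Tor groups that can be nonzero is
$$
\bar\phi\colon\F_q=\Tor_1(G,\F_q)_a\to\Tor_0(C,\F_q)_a.
$$
So $C'\in\B'$ exactly when either $C\in\B(\beta,k)$ and $\bar\phi\ne0$, or $C\in\B(\beta^-,k)$ and $\bar\phi=0$.

The complex $\RHom(G[-1],C)$ is the cone of $C_0\to C_a$ in case (1), and is $C_a$ in case (2). Its cohomology lies in degrees $\le0$, and its Euler characteristic $\chi$ depends only on $\beta$. The linear map $\phi\mapsto\bar\phi$ is surjective. Hence
$$
(q-1)\,\#\B'=q^\chi(1-q^{-b})\,\#\B(\beta,k)+q^{\chi-b+1}\,\#\B(\beta^-,k).
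$$
The left side lies in $\cR$ by Step 1, and the last term lies in $\cR$ by induction. So $\#\B(\beta,k)\in\cR$.
\end{proof}

\subsection{Local systems}

Subdivide a segment by vertices $v_1<\ldots<v_s$. A cellular sheaf is a representation of the poset of cells, with maps from the vertices to the adjacent edges. We extend it by zero to the line. Its $2s$ \emph{microstalks} are the homotopy fibers of the maps from the stalk at a vertex to the stalk on its left or on its right. The constant sheaves on the initial segments
$$
[v_1,v_2)\to\ldots\to[v_1,v_s)\to[v_1,v_s]\to[v_1,v_{s-1}]\to\ldots\to\{v_1\}
$$
generate the derived category and have no higher Ext groups between them. The endomorphism algebra of their sum is the path algebra of the displayed linear quiver. So this sum is a tilting object, and it gives an equivalence with the derived category of graded $\F_q[x]$-modules supported in $[1,2s-1]$, see \cite{Hap}. This equivalence is familiar from extended persistence \cite{CSM}.

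Add a zero at each end of the sequence. The cones of consecutive maps are then, up to shifts, the constant sheaves on $[v_i,v_{i+1})$, $(v_i,v_{i+1}]$, $\{v_1\}$ and $\{v_s\}$. They corepresent the microstalks. So the equivalence takes the microstalks to the $2s$ functors $\mathrm{Cone}(C_{a-1}\to C_a)$, up to fixed shifts.

Now take the tensor cube of the tilting object. Complexes of sheaves on a rectangular grid in $\mathbb R^3$ become complexes of $R$-modules supported in a box. Prescribing the Betti table means prescribing the dimensions of the cohomology of all triple microstalks. Any complex with finite-dimensional cohomology and such a table is supported in the same box. So, after a shift, Proposition \ref{prop:betti} counts complexes of sheaves with given triple microstalks.

\begin{lemma}\label{lem:local}
Let $\Omega\subset\mathbb R^3$ be a finite union of translates of a closed coordinate cube, with no two faces coplanar. Suppose that $\Omega$ and its complement are connected. Take the grid formed by the planes of all faces, and let $L_0$ be the constant sheaf of rank $n$ on $\Omega$. A complex $L$ has the same triple microstalks as $L_0$ if and only if it is a local system of rank $n$ on $\Omega$, extended by zero.
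\end{lemma}
\begin{proof}
Such a local system is locally isomorphic to $L_0$, which gives one implication. For the other, consider the functors $\psi$ that take a stalk or a microstalk in each coordinate. We prove that $\psi(L_0)=0$ implies $\psi(L)=0$, by induction on the number $j$ of stalk factors. For $j=0$ this is the assumption.

Apply the $3-j$ microstalk factors to obtain complexes $L_0'$ and $L'$ on $\mathbb R^j$. Suppose $L_0'$ vanishes on two incident cells that differ in one coordinate. Then the microstalk of $L_0'$ between them vanishes, and by induction the stalks of $L'$ on these cells are isomorphic. So it suffices to join every cell outside the support of $L'_0$ to infinity by a chain of such steps.

For $j=3$ this is possible because the complement of $\Omega$ is open and connected. For $j<3$ the complex $L_0'$ is zero or a shift of the constant sheaf on a set
$$
\bigcap_{i\in I}\square_i\ \setminus\ \bigcup_{i'\in I'}\square_{i'},\qquad I\ne\emptyset,
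$$
where the $\square$'s are slices of distinct cubes. Indeed, the first microstalk gives a face of one cube with the other cubes removed. The second one either slices this set, or slices it and moves one index from $I'$ to $I$, or gives zero.

Fix $i\in I$. A point outside $\square_i$ can be moved to infinity along a coordinate ray avoiding $\square_i$. A point of $\square_i\cap\square_{i'}$ can be moved along a coordinate ray that leaves $\square_i$ before it leaves $\square_{i'}$, since the two cubes have the same size. This completes the induction.

Thus $L$ vanishes outside $\Omega$, and all its structure maps inside $\Omega$ are isomorphisms. At the lexicographically largest point of $\Omega$ the stalk is a triple microstalk, so it is $\F_q^n$ in degree zero.
\end{proof}

\subsection{End of the proof}

A knot group $\Gamma$ is the fundamental group of a box with a knotted tunnel removed. We may assume that this space is a union of unit lattice cubes. Enlarge each cube slightly about its center, and then apply much smaller generic translations. The nerve of the family of cubes does not change, so their union $\Omega$ has the homotopy type of the knot complement. Since $H^2(\Omega)=0$, the complement of $\Omega$ is connected by Alexander duality. Lemma \ref{lem:local} and Proposition \ref{prop:betti} give
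$$
\frac{|\Hom(\Gamma,GL_n(\F_q))|}{|GL_n(\F_q)|}\in\cR.
$$
This is the first assertion of the theorem.

By a theorem of Katz \cite{Katz}, two integer combinations of separated schemes of finite type over $\Z$ with the same numbers of points over all finite fields have the same Hodge--Deligne polynomial. Suppose that $E(Q_r(\pi))\in\Z[uv]$ for all $r$ and all solid partitions $\pi$. Clearing denominators in the first assertion, we get $E(\Hom(\Gamma,GL_2(\C)))\in\Z[uv]$ for every knot group $\Gamma$.

Let $\Gamma$ be the group of the two-bridge knot $J(4,6)$. By \cite{MPL}, the characters of its irreducible representations in $PSL_2(\C)$ form an irreducible curve of positive genus. Every irreducible representation in $GL_2(\C)$ is the product of a character of $H_1(\Gamma)=\Z$ and a representation in $SL_2(\C)$, in two ways. So the irreducible representations form a variety of dimension $1+3+1=5$, which has a component of dimension $5$ dominating the curve. The group $\Gamma$ is generated by two conjugate elements. Hence its upper triangular representations depend on at most $4$ parameters, and the reducible locus has dimension at most $5$.

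Let $X_1,\ldots,X_m$ be smooth projective models of the five-dimensional components of $\Hom(\Gamma,GL_2(\C))$. Varieties of smaller dimension do not contribute to the coefficient of $u^5v^4$ in the Hodge--Deligne polynomial. So this coefficient equals $-\sum_ih^{1,0}(X_i)$. It is nonzero, because some $X_i$ dominates a curve of positive genus. This contradiction proves the second assertion.

\end{document}
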